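\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ThmABC}{Theorem}
\renewcommand{\theThmABC}{\Alph{ThmABC}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DDD}{\mathcal D}
\newcommand{\FFF}{\mathcal F}
\newcommand{\OOO}{\mathcal O}
\newcommand{\XXX}{\mathcal X}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\sFZ}{{}^s\mathfrak Z}
\newcommand{\sW}{{}^sW}
\newcommand{\sD}{{}^{s\!}D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\sDisp}{{}^sDisp}
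\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\nil}{nil}

\begin{document}

\title{Sheared displays without crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hoff and Lau that sheared displays
classify $p$-divisible groups over $p$-nilpotent rings. The proof is uniform
in $p$ and uses neither crystalline nor prismatic Dieudonn\'e theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a ring $R$ in which $p$ is nilpotent. Confirming a
conjecture of Drinfeld, Hoff and Lau \cite{HL} proved that the category
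$\BT(R)$ of $p$-divisible groups is equivalent to the category $\sDisp(R)$ of
sheared displays. They construct a functor in each direction. One is given by
an explicit formula. The other comes from crystalline Dieudonn\'e theory, and
their proof of the equivalence runs through it. The purpose of this article is
to show that the explicit functor is enough.

\subsection{The theorems}

Sheared displays are recalled in \S\ref{Se:disp}. A sheared display $M$ has
associated fpqc sheaves $\tilde M_1\subseteq\tilde M_0$, a divided Frobenius
$\phi_1\colon\tilde M_1\to\tilde M_0$, and an underlying display $M^\wedge$.
Let $\FZ_R$ be Zink's functor from displays to formal Lie groups
\cite{Zink:Display}.

\begin{ThmABC}[Hoff--Lau]
\label{Th:A}
For $M\in\sDisp(R)$ the map $\phi_1-\id\colon\tilde M_1\to\tilde M_0$ is an
epimorphism of fpqc sheaves, and its kernel is the Tate module
$T_pG=\lim G[p^n]$ of a $p$-divisible group $G=\sFZ_R(M)$. The resulting functor
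\[
\sFZ_R\colon\sDisp(R)\to\BT(R)
\]
is an equivalence of exact categories that commutes with duality. The formal
completion $\hat G$ is naturally isomorphic to $\FZ_R(M^\wedge)$.
\end{ThmABC}

By \cite{Zink:Display,Lau:Displays}, $\FZ_R$ is an equivalence from
$V$-nilpotent displays to infinitesimal $p$-divisible groups. Its quasi-inverse
is the functor $D_{\nil,R}$ of \cite{Lau:Smoothness}. These facts enter only in
the second theorem, whose statement refers to them.

\begin{ThmABC}[Hoff--Lau]
\label{Th:B}
Up to isomorphism there is exactly one family of additive functors
$\sD_R\colon\BT(R)\to\sDisp(R)$ commuting with base change such that
$\sD_R(G)^\wedge\cong D_{\nil,R}(G)$ naturally for infinitesimal $G$. The
functor $\sD_R$ is quasi-inverse to $\sFZ_R$, so it is an equivalence of exact
categories that commutes with duality.
\end{ThmABC}

\subsection{Outline}

\begin{enumerate}
\item
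We define $G=[\tilde M_1\to\tilde M_0]\otimes^L\QQ_p/\ZZ_p$. In characteristic
$p$ the factorisation $p=VF$ shows that $G$ is $p$-divisible. To pass to higher
powers of $p$ we observe that, as a functor to sets, $G$ is isomorphic to any
$p$-divisible lift of its reduction. See \S\ref{Se:Tate}.
\item
The functor $\sFZ$ is formally \'etale. This is the main point. The square zero
lifts of a sheared display correspond to the lifts of its Hodge filtration
inside a projective $R$-module $\DDD$. A lift $G$ of the associated group comes
with a tautological homomorphism $T_pG\to\DDD$. By Cartier duality this factors
through a linear map $\omega_{G^\vee}\to\DDD$, and the image of that map is the
only filtration which produces $G$. See \S\ref{Se:deform}.
\item
The functor $\sFZ$ is an equivalence over perfect rings. Descent reduces this
to valuation rings over which the connected--\'etale sequence splits, and there
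Cartier theory applies. See \S\ref{Se:perfect}.
\item
Points (2) and (3) give the equivalence whenever $R/p$ is semiperfect, hence in
general. See \S\ref{Se:equiv}.
\end{enumerate}

\subsection{Relation with earlier work}

The following ingredients of \cite{HL} are not needed here: the crystalline
Dieudonn\'e functor and the Grothendieck--Messing theorem; the construction of
$\sD$ from $A_{\mathrm{cris}}$ by Kan extension; descent for projective modules
over the sheared Witt vectors; the separate treatment of $p=2$; and Gabber's
classification over perfect rings, which we reprove. Nor do we use the
classification by $F$-gauges of \cite{GM}. Our inputs for Theorem \ref{Th:A}
are the classical facts in \S\ref{Se:notation}, Swan's theorem on seminormal
rings, Zink's construction of $\FZ_R$, Cartier theory, and arc descent of vector
bundles. Each is stated where it is used. No result of \cite{HL} is assumed.

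Several arguments are borrowed. The material of \S\ref{Se:Witt} is due to
Drinfeld, Bhatt--Mathew--Vologodsky, and Hoff--Lau \cite{Drinfeld,BMV,HL}. The
formula for $G$ goes back to \cite{Lau:Duality}, and Lemma \ref{Le:lift} is the
rigidity argument of \cite{Zink:Display,Zink:Dieudonne}. From \cite{HL} we take
the decomposition of $G[p]$ in \S\ref{Se:char-p}, the uniqueness argument in
\S\ref{Se:unique}, and the passage from perfect to semiperfect rings in
\S\ref{Se:Frob}, which originates in \cite{Lau:Semiperf}. The map
$T_pG\to\DDD$ is an analogue of the period maps in \cite[\S3]{SW}. The
classification over perfect valuation rings is originally due to Berthelot
\cite{Berthelot}, and the reduction to products of valuation rings follows the
pattern of \cite[\S5]{Ito}.

\subsection{Notation and classical facts}
\label{Se:notation}

Base rings are $p$-nilpotent. Sheaves are fpqc sheaves on affine schemes, with
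the usual bound on cardinalities. We call $R$ \emph{semiperfect} if the
Frobenius of $R/p$ is surjective. Adjoining $p^\infty$-th roots of all elements
gives a faithfully flat semiperfect algebra over any $R$, so sheaves and their
morphisms are determined on semiperfect rings. A nil ideal is an ideal of
nilpotent elements. For a formal Lie group $H$ and a nilpotent ideal
$N\subseteq S$ we write $H(N)=\ker(H(S)\to H(S/N))$.

A $p$-divisible group $G$ is formally smooth, and $\hat G$ is a formal Lie group
\cite[II.3.3]{Messing}. By a theorem of Grothendieck, the algebraic stacks of
truncated Barsotti--Tate groups and the truncation maps between them are smooth
\cite[Th\'eor\`eme 4.4]{Illusie}. Hence $p$-divisible groups lift along every
surjective ring homomorphism with nil kernel.

\section{Sheared Witt vectors}
\label{Se:Witt}

We need only two lemmas on sheared Witt vectors, and we prove both.

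\subsection{Definitions}

Let $\hat W\subseteq W$ be the ideal of Witt vectors with nilpotent components,
almost all of them zero. Define sheaves of rings
\[
Q=W/\hat W,\qquad P=\lim(Q,F),\qquad \sW=W\times_QP.
\]
Let $V_0$ be the usual Verschiebung. Define a unit $u_0\in W(\ZZ_p)$ by $u_0=1$
if $p\ge3$ and by $V_0(u_0)=2-[2]$ if $p=2$, and put $V(x)=V_0(u_0x)$. Then
$V(1)\equiv p$ modulo $\hat W$; for $p\ge3$ see the proof of
\cite[Lemma 2]{Zink:Dieudonne}. Thus $FV=VF=p$ on $Q$, so that $F$ and $V$ act on
$P$ and on $\sW$. We have $aV(b)=V(F(a)b)$, and $FV$ is multiplication by
$\tilde p=FV(1)$. Over $\FF_p$-algebras $u_0=1$ and $FV=VF=p$.

Let $\bar\GG_a=\GG_a/\hat\GG_a$. Its value on $S$ is the colimit perfection of
$S/p$, which does not change when $S$ is divided by a nil ideal. An abelian group
$X$ is derived $p$-complete if the endomorphism
$(z_n)\mapsto(z_n-pz_{n+1})$ of $X^{\mathbb N}$ is bijective. This property
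passes to limits, cokernels and extensions.

\begin{Lemma}
\label{Le:sW}
The groups $\sW(R)$ are derived $p$-complete, and there are exact sequences of
sheaves
\begin{gather*}
0\to\hat W\to\sW\to P\to0,\qquad
0\to\sW\xrightarrow{V}\sW\to\GG_a\to0,\\
0\to P\xrightarrow{p^n}P\to W_n(\bar\GG_a)\to0.
\end{gather*}
\end{Lemma}

\begin{proof}
The group $\sW(R)$ is the limit of the groups $W(R)\times_{Q(R),F^n}Q(R)$. Each
of them maps to $W(R)$ with kernel and cokernel killed by $p^n$, so it is derived
$p$-complete.

The first sequence holds by definition. The map $V^n$ is injective on $W$ and on
$Q$, with cokernels $W_n$ and $W_n(\bar\GG_a)$. Take the limit over $F$, which is
bijective on $W_n(\bar\GG_a)$. Since $V=pF^{-1}$ on $P$, the third sequence is
left exact. A fibre product then shows that the second is left exact. Locally
every section $a$ of $\GG_a$ has a system of $p$-power roots, and such a system
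lifts $[a]$ to $\sW$. This gives surjectivity in both cases.
\end{proof}

\subsection{Semiperfect rings}

\begin{Lemma}
\label{Le:semiperf}
Let $R$ be semiperfect.
\begin{enumerate}
\item
If $N\subseteq R$ is an ideal with $px=x^p=0$ for all $x\in N$, then
$\sW(R)\to\sW(R/N)$ is surjective with kernel $\hat W(N)$.
\item
The homomorphism $\sW(R)\to R$ is surjective.
\item
If $pR=0$ and $R^\flat$ is the limit perfection of $R$, then
$\lim(\sW(R),F)=W(R^\flat)$. If $R$ is perfect, then $\sW(R)=W(R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The sheaf $\hat W$ is a direct summand of $S\mapsto\ker(S[t]^\times\to S^\times)$,
whose torsors are line bundles on $R[t]$ trivialised at $t=0$. By Swan's theorem
\cite{Swan}, $\Pic R[t]=\Pic R$ if $R_{\mathrm{red}}$ is seminormal. Here
$R_{\mathrm{red}}$ is perfect, hence seminormal, so $H^1(R,\hat W)=0$. Therefore
$Q(R)=W(R)/\hat W(R)$ and $P(R)=\sW(R)/\hat W(R)$.

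In (1) it follows that $Q(R)\to Q(R/N)$ is surjective with kernel
$W(N)/\hat W(N)$. This kernel is killed by $F$. Hence $P(R)=P(R/N)$, which gives
(1). If $pR=0$, assertion (2) holds because every element has a system of
$p$-power roots, and the general case follows from (1) by induction. Since limits
commute with fibre products, $\lim(\sW,F)=\lim(W,F)$. For perfect $R$ we have
$P(R)=Q(R)=W(R)$. This proves (3).
\end{proof}

\section{Sheared displays}
\label{Se:disp}

This section fixes the notation for sheared displays and their complexes.

\subsection{Definitions}

Let $A=\sW(R)$ and $I=VA=\ker(A\to R)$. We have $V(a)V(b)=V(1)V(ab)$, and
$V(1)-p\in\hat W(R)$ is nilpotent. So $I$ is nilpotent modulo $p$. As $A$ is
derived $p$-complete, $(A,I)$ is a Henselian pair.

\begin{Defn}
A \emph{plain sheared display} $M$ over $R$ consists of a finite projective
$A$-module $M_0$, a submodule $M_1\supseteq IM_0$ with $M_0/M_1$ projective over
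$A/I$, and $F$-linear maps $\phi_i\colon M_i\to M_0$ such that
$\phi_1(V(a)x)=a\phi_0(x)$ and the image of $\phi_1$ generates $M_0$.
\end{Defn}

By lifting idempotents one finds a \emph{normal decomposition}
$M_0=L_0\oplus L_1$ with $M_1=IL_0\oplus L_1$, so the definition agrees with that
of \cite{HL}. As for displays, $(\phi_0,\phi_1)$ is equivalent to the map
$\Psi=\phi_0|_{L_0}\oplus\phi_1|_{L_1}$, which can be any $F$-linear endomorphism
of $M_0$ with bijective linearisation. The Hodge filtration $\Fil M$ is the
submodule of $M_0\otimes_AR$ generated by the image of $M_1$, and $\Lie M$ is the
quotient by $\Fil M$. We write $c$ and $d$ for their ranks, and $h=c+d$.

Morphisms of plain sheared displays form fpqc sheaves. By definition, $\sDisp$ is
the associated stack for the topology generated by adjoining $p^\infty$-th roots.
We shall see that it is also the associated fpqc stack. The constructions below
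extend to $\sDisp$ by descent, so we describe them only for plain objects.

Put $\one=(A,A,\tilde pF,F)$. The dual $M^t$ of $M$ is given by
\[
M_0^t=\Hom_A(M_0,A),\qquad M_1^t=\{f\mid f(M_1)\subseteq I\},\qquad
V\big((\phi_1^tf)(\phi_1x)\big)=f(x).
\]
In particular $\one^t=(A,I,F,V^{-1})$. The definitions give
\begin{equation}
\label{Eq:Hom}
\Hom(\one,M)=M_1^{\phi_1=1},\qquad \Hom(\one,M^t)=\Hom(M,\one^t).
\end{equation}

\subsection{Complexes and formal groups}
\label{Se:complexes}

Let $X$ be one of the sheaves $\hat W$, $\sW$, $P$ over $\Spec R$. Put
$M_0(X)=X\otimes_AM_0$ and $M_1(X)=VX\otimes_AL_0\oplus X\otimes_AL_1$. Extend
$\phi_1$ by $\phi_1(Va\otimes x)=a\otimes\phi_0x$ for $x\in M_0$ and
$\phi_1(a\otimes x)=Fa\otimes\phi_1x$ for $x\in M_1$. We obtain a complex in
degrees $0$ and $1$,
\[
C(X)=[M_1(X)\xrightarrow{\ \gamma\ }M_0(X)],\qquad\gamma=\phi_1-\id,
\]
which is independent of the normal decomposition. We write $\tilde M_i=M_i(\sW)$,
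$C=C(\sW)$ and $T(M)=H^0(C)$. A sequence of sheared displays is exact if it is
exact on $\tilde M_0$ and on $\tilde M_1$.

After a faithfully flat base change the $L_i$ are free. Then $\Psi$ is given by
an invertible matrix, and $\gamma$ becomes
\begin{equation}
\label{Eq:gamma}
\gamma\colon X^d\oplus X^c\to X^h,\qquad \gamma(x,y)=\Psi\cdot(x,Fy)-(Vx,y).
\end{equation}

The display $M^\wedge$ has the underlying module $W(R)\otimes_AM_0$ and the
operators $(u_0^{-1}\phi_0,\phi_1)$.\footnote{The normalisation of \cite{HL} is
$(\phi_0,u_0\phi_1)$. Multiplication by $\prod_{n\ge0}F^n(u_0)$ is a natural
isomorphism between the two. It also identifies $(\one^t)^\wedge$ with the display
$(W,V_0W,F,V_0^{-1})$.}
Zink's functor is defined by the complex $C(\hat W)$. Namely, by
\cite[Theorem 81]{Zink:Display} its differential is injective, and the presheaf
cokernel
\[
H_M=\FZ_R(M^\wedge)
\]
is a formal Lie group. Its Lie algebra is identified with $\Lie M$ by
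$x\mapsto[\varepsilon]\otimes x$, where $\varepsilon^2=0$. For $M=\one^t$ the
Artin--Hasse exponential gives $H_M=\hat\GG_m$ \cite[(211)]{Zink:Display}.

\section{The Tate module functor}
\label{Se:Tate}

Let $M$ be a plain sheared display over $R$, and put $H=H_M$. The following
theorem is proved in \S\S\ref{Se:sheaf-G}--\ref{Se:Tate-concl}.

\begin{Thm}
\label{Th:exist}
The complex $G=C\otimes^L\QQ_p/\ZZ_p$ is a $p$-divisible group of height $h$
placed in degree zero, and $\hat G=H$. Moreover $H^1(C)=0$ and $T(M)=T_pG$.
\end{Thm}

All identifications will be canonical. The assertions are local, so we may use
\eqref{Eq:gamma}.

\subsection{The sheaf $G$}
\label{Se:sheaf-G}

Let $\Psi_0$ be the image of $\Psi$ over $R$, and consider the morphism of
schemes
\[
\gamma_0\colon\GG_a^d\times\GG_a^c\to\GG_a^h,\qquad
\gamma_0(x,y)=\Psi_0\cdot(x,y^{(p)})-(0,y),
\]
where $y^{(p)}=(y_i^p)_i$. There are matrices $b$ and $e$ with
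\begin{equation}
\label{Eq:gamma0}
\Psi_0^{-1}\gamma_0(x,y)=(x-by,\;y^{(p)}-ey).
\end{equation}
Hence $\gamma_0$ is finite free of degree $p^c$. It induces the differential of
$C(P)/p=[\bar\GG_a^h\to\bar\GG_a^h]$, which is therefore surjective. Since $P$ is
$p$-torsion free, it follows that $C(P)\otimes^L\QQ_p/\ZZ_p$ is a sheaf $E$ in
degree zero on which $p$ is surjective. By the last sequence of Lemma
\ref{Le:sW} we have $E(S)=E(S/N)$ for every nilpotent ideal $N$.

Now $C(\hat W)\simeq H[-1]$, and $H$ is $p$-power torsion, so
$C(\hat W)\otimes^L\QQ_p/\ZZ_p\simeq H$. The first sequence of Lemma \ref{Le:sW}
shows that $G$ is a $p$-power torsion sheaf with an exact sequence
\begin{equation}
\label{Eq:HGE}
0\to H\to G\to E\to0.
\end{equation}
In particular $\ker(G(S)\to G(S/N))=H(N)$ for nilpotent $N$, which means that
$\hat G=H$.

To see that $G$ is $p$-divisible of height $h$, we have to show that $p$ is
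surjective on $G$ and that $G[p]$ is finite locally free of order $p^h$.

\subsection{Characteristic $p$}
\label{Se:char-p}

Assume that $pR=0$. Let $C'$ be the complex associated to the matrix $F(\Psi)$.
Applying $F$ or $V$ to each coordinate in \eqref{Eq:gamma} gives maps of complexes
\[
C\xrightarrow{\ F\ }C'\xrightarrow{\ V\ }C
\]
with composition $p$. The operator $F$ is bijective on $P$, and on $\hat W$ it
induces the relative Frobenius $H\to H^{(p)}$. So the cone of the first map is the
finite locally free group $H[F]$ of order $p^d$, in degree zero. By Lemma
\ref{Le:sW} the cone of the second map is $[\gamma_0\colon\GG_a^h\to\GG_a^h]$,
that is, the finite locally free group $Y=\ker\gamma_0$ of order $p^c$. The cone
of $p\colon C\to C$ is $[p\colon G\to G]$ in degrees $0$ and $1$. Hence $p$ is
surjective on $G$, and $G[p]$ is an extension of $Y$ by $H[F]$, as required.

\subsection{Mixed characteristic}

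Let $p^{n+1}R=0$ with $n\ge1$. Put $J=p^nR$ and denote reduction modulo $J$ by a
bar. By induction $\bar G$ is $p$-divisible. Choose a lift $G'\in\BT(R)$ of
$\bar G$.

For every $R$-algebra $S$, both $G'(S)$ and $G(S)$ are extensions of
$\bar G(\bar S)$ by the group
\[
\hat G'(JS)=H(JS)=\Lie M\otimes_RJS.
\]
Only the surjectivity of $G(S)\to G(\bar S)$ needs a proof. By \eqref{Eq:HGE}, the
equality $E(S)=E(\bar S)$ and the formal smoothness of $H$, a given point lifts
over a faithfully flat $S$-algebra. Its lifts thus form a torsor under the
quasi-coherent module $\Lie M\otimes_RJS$, and this torsor is trivial.

We claim that there is an isomorphism of functors to pointed sets
$u\colon G'\to G$ which is the identity over $\bar R$. Write
$G'[p^m]=\Spec B_m$. Since the maps $JB_{m+1}\to JB_m$ are surjective, the
tautological points in $\bar G(\bar B_m)$ have compatible lifts to $G(B_m)$,
starting with zero for $m=0$. They define a morphism $u$. It is bijective provided
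that
\[
u(x+v)=u(x)+v\qquad\text{for $x\in G'(S)$ and $v\in H(JS)$.}
\]
Addition is a ring homomorphism from the trivial square zero extension
$S\oplus JS$ to $S$. So it suffices to prove the formula in $G(S\oplus JS)$, with
$v$ taken in the second summand. There the two sides differ by an element of
$H(JS)$. This group injects into $G(\bar S\oplus JS)$, and over the
$\bar R$-algebra $\bar S\oplus JS$ the map $u$ is the identity. The claim follows.

The morphism $q=u^{-1}\circ p\circ u\colon G'\to G'$ agrees with $p$ over
$\bar R$. Hence $q^{-1}(\hat G')=p^{-1}(\hat G')$. Locally on $R$ we can write
$\hat G'=\Spf R[[t_1,\dots,t_d]]$ and $p^{-1}(\hat G')=\Spf B$, where $B$ is free
over $R[[t]]$ via $p$, with a basis $(b_j)$ of $p^h$ elements. Then
$s_i=q^*(t_i)$ lies in $t_i+JB$, so $(s)$ and $(t)$ define the same topology on
$B$. The continuous $R$-linear endomorphism of $B$ with
$t^\alpha b_j\mapsto s^\alpha b_j$ is the identity modulo $JB$, hence bijective.
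Thus $(b_j)$ is also a basis of $B$ over $R[[s]]$. In terms of $G$ this says that
$p\colon p^{-1}(H)\to H$ is finite free of degree $p^h$. So $G[p]$ is finite
locally free of order $p^h$, and $H\subseteq pG$. Since $p$ is surjective on $E$,
it is surjective on $G$.

\subsection{Conclusions}
\label{Se:Tate-concl}

\begin{proof}[End of the proof of Theorem \ref{Th:exist}]
We have $H^1(C)/p=G/pG=0$. Let $y_0\in\tilde M_0(S)$. Over the colimit of a
sequence of faithfully flat extensions of $S$ we find $x_n$ and $y_n$ with
$y_n=\gamma x_n+py_{n+1}$ for all $n\ge0$. By derived completeness we can write
$x_n=z_n-pz_{n+1}$. The elements $w_n=y_n-\gamma z_n$ satisfy $w_n=pw_{n+1}$, so
they vanish, again by derived completeness. Hence $\gamma$ is surjective.

Thus $G=T\otimes^L\QQ_p/\ZZ_p$ for $T=T(M)$. It follows that $T$ is $p$-torsion
free and that $T/p^n=G[p^n]$. The groups $T(S)$ are $p$-torsion free and derived
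$p$-complete, hence $p$-adically complete. Moreover $T(S)/p^n$ injects into
$G[p^n](S)$, and any countable family of sections of the $G[p^n]$ lifts to $T$
over a single covering. Therefore $T=\lim G[p^n]$.
\end{proof}

We put $\sFZ_R(M)=G$. This functor is additive, commutes with base change, and is
exact by the snake lemma. We have
\begin{equation}
\label{Eq:units}
\sFZ(\one)=\QQ_p/\ZZ_p,\qquad\sFZ(\one^t)=\mu_{p^\infty}.
\end{equation}
Indeed, the first group has height one and dimension zero, and the section $1$
generates $T(\one)(k)=\ZZ_p$ for every algebraically closed field $k$. The second
group has height and dimension one, so it equals its formal completion
$\hat\GG_m$.

\subsection{The Hodge--Tate map}

For any $p$-divisible group $G$ we have $G^\vee=\underline{\Hom}(T_pG,\GG_m)$, and
hence $\Lie G^\vee=\Hom(T_pG,\GG_a)$. So there is a universal homomorphism from
$T_pG$ to a finite projective $R$-module, viewed as a sheaf. Its target is the
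dual $\omega_{G^\vee}$ of $\Lie G^\vee$, and it commutes with base change.

\begin{Lemma}
\label{Le:HT}
For $G=\sFZ_R(M)$ the projection $T_pG\subseteq\tilde M_1\to\Fil M$ induces an
isomorphism $\omega_{G^\vee}\cong\Fil M$.
\end{Lemma}

\begin{proof}
Both modules are projective of rank $c$, so it suffices to prove surjectivity over
a field. In the notation of \S\ref{Se:char-p}, the map $T(M)\to Y$ is surjective
since $H^1(C')=0$. By \eqref{Eq:gamma0}, $Y$ is the subscheme $y^{(p)}=ey$ of
$\Fil M=\GG_a^c$. The monomials with exponents less than $p$ form a basis of its
coordinate ring. Hence $Y$ lies in no hyperplane.
\end{proof}

\section{Deformations}
\label{Se:deform}

In this section all sheared displays are plain. For a $p$-divisible group $G$ over
$R$ and an $R$-algebra $S$, let $\XXX_G(S)$ be the groupoid of pairs $(M,\iota)$,
where $M$ is a sheared display over $S$ and $\iota\colon G_S\cong\sFZ_S(M)$. We
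show that $\XXX_G$ is invariant under certain thickenings.

\subsection{Square zero ideals}

Let $R$ be semiperfect, let $N$ be an ideal with $N^2=pN=0$, and denote reduction
modulo $N$ by a bar. By Lemma \ref{Le:semiperf}, the map from $A=\sW(R)$ to
$\sW(\bar R)$ is surjective with kernel
\[
K=\hat W(N)=\textstyle\bigoplus_{n\ge0}V^n[N].
\]
Each summand is an ideal, $[N]\cong N$ as $A$-modules, and $F[N]=0$.

For a sheared display $M$ over $R$, the inverse image of $\bar M_1$ in $M_0$ is
$M_1^+=M_1+[N]M_0$. Since $\phi_1$ vanishes on $M_1\cap[N]M_0=[N]L_1$, we can
extend it to $M_1^+$ by zero on $[N]M_0$. Note that $\phi_1$ maps
$V^{n+1}[N]\cdot M_0$ into $V^n[N]\cdot M_0$.

\begin{Lemma}
\label{Le:lift}
Let $M'$ and $M$ be sheared displays over $R$. Every morphism $\bar M'\to\bar M$
has a unique lift to a linear map $f\colon M'_0\to M_0$ which commutes with the
extended maps $\phi_1$. This lift is a morphism $M'\to M$ if and only if it
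preserves the Hodge filtrations.
\end{Lemma}

\begin{proof}
If $g\colon M_0'\to M_0$ is linear with $g(M_1'^+)\subseteq M_1^+$, there is a
unique linear map $U(g)\colon M'_0\to M_0$ with $U(g)\phi_1'=\phi_1g$ on
$M_1'^+$. It is given by $U(g)\Psi'=\phi_0g|_{L_0'}\oplus\phi_1g|_{L_1'}$. Choose
any linear lift $f_0$. We look for $g\in\Hom(M_0',KM_0)$ with $U(f_0+g)=f_0+g$,
that is,
\[
(1-U)g=U(f_0)-f_0.
\]
The right hand side lies in $\Hom(M_0',KM_0)$. On this group $U$ lowers the
exponent of $V$, so it is locally nilpotent. Hence there is exactly one solution.
The last assertion holds because $M_1$ is the inverse image of $\Fil M$ in $M_0$.
\end{proof}

\begin{Prop}
\label{Pr:etale}
For every $G\in\BT(R)$ the functor $\XXX_G(R)\to\XXX_G(\bar R)$ is an equivalence.
\end{Prop}

\begin{proof}
We show that a given object $(\bar M,\bar\iota)$ has a lift which is unique up to
unique isomorphism. Choose a lift $M$ of $\bar M$ by lifting $(L_0,L_1,\Psi)$, and
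put $\DDD=M_0\otimes_AR$.

Let $\FFF\subseteq\DDD$ be a direct summand that lifts $\Fil\bar M$. Its inverse
image in $M_0$ lies in $M_1^+$, and restricting $\phi_1$ to it gives another lift
$M^\FFF$ of $\bar M$. All $M^\FFF$ have the same extended map $\phi_1$. By Lemma
\ref{Le:lift}, every lift of $\bar M$ is uniquely isomorphic to a unique $M^\FFF$.

Let $S$ be a semiperfect $R$-algebra. Apply Lemma \ref{Le:lift} over $S$ with
$M'=\one$. It says that each $x\in T(\bar M)(\bar S)$ lifts to a unique element of
$(M_S)_1^+$ fixed by $\phi_1$. Let $\lambda(x)\in\DDD\otimes_RS$ be the image of
this element. The map $\lambda$ is additive and natural in $S$. By the same lemma,
\begin{equation}
\label{Eq:TF}
T(M^\FFF)(S)=\{x\in T(\bar M)(\bar S)\mid\lambda(x)\in\FFF\otimes_RS\}.
\end{equation}

Now consider the homomorphisms
\[
T_pG(S)\longrightarrow T_pG(\bar S)\xrightarrow{\ \bar\iota\ }T(\bar M)(\bar S)
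\xrightarrow{\ \lambda\ }\DDD\otimes_RS.
\]
They define a homomorphism of sheaves $T_pG\to\DDD$, hence a linear map
$\ell\colon\omega_{G^\vee}\to\DDD$. By Lemma \ref{Le:HT}, the reduction of $\ell$
is an isomorphism onto $\Fil\bar M$. So the image $\FFF_G$ of $\ell$ is a direct
summand that lifts $\Fil\bar M$.

By \eqref{Eq:TF}, $\bar\iota$ has at most one lift to a homomorphism
$T_pG\to T(M^\FFF)$. The lift exists if and only if $\FFF_G\subseteq\FFF$, that
is, $\FFF=\FFF_G$. It then gives a homomorphism $G\to\sFZ_R(M^\FFF)$, which is an
isomorphism because its reduction is one.
\end{proof}

\subsection{The Frobenius tower}
\label{Se:Frob}

\begin{Prop}
\label{Pr:Frob}
Let $R$ be a semiperfect $\FF_p$-algebra and $G\in\BT(R^\flat)$. Then
$\XXX_G(R^\flat)\to\XXX_G(R)$ is an equivalence.
\end{Prop}

\begin{proof}
Write $R^\flat=\lim R_n$, where $R_n=R$ and the transition maps are the Frobenius.
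By Lemma \ref{Le:semiperf} we have $\sW(R^\flat)=\lim\sW(R_n)$. In both systems
the transition maps are surjective with nil kernel. Finite projective modules over
such a limit are the same as compatible systems of finite projective modules
\cite[Tag 0D4B]{Stacks}. Apply this to the coordinate rings of the $p^m$-torsion
groups, and to $M_0$ and $\Fil M$. It follows that the categories of $p$-divisible
groups and of sheared displays over $R^\flat$ are the limits of those over the
$R_n$. Thus $\XXX_G(R^\flat)=\lim\XXX_G(R_n)$.

It remains to show that $\XXX_G(S)\to\XXX_G(S/N)$ is an equivalence, where $S=R_n$
and $N$ is the kernel of Frobenius. Let $N'$ run through the finitely generated
ideals contained in $N$. They are nilpotent, so $\XXX_G(S)\simeq\XXX_G(S/N')$ by
Proposition \ref{Pr:etale}. We need $\XXX_G(S/N)=\colim\XXX_G(S/N')$. Lemma
\ref{Le:semiperf} gives $\sW(S/N)=\colim\sW(S/N')$, and normal decompositions give
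the same formula for the categories of sheared displays. So it suffices to show
that $\colim\BT(S/N')\to\BT(S/N)$ is fully faithful.

The Frobenius of $S/N'$ factors through $S/N$. Hence for $G_1,G_2\in\BT(S/N')$, a
homomorphism $g$ between their reductions over $S/N$ gives a homomorphism
$g^{(p)}\colon G_1^{(p)}\to G_2^{(p)}$ over $S/N'$. The composition
$g'=V\circ g^{(p)}\circ F$ lifts $pg$. Every lift $\tilde g$ of $g$ satisfies
$p\tilde g=g'$, so it is unique. Since $G_1[p]$ and $G_2[p]$ are finitely
presented, $g'$ kills $G_1[p]$ after enlarging $N'$. Then $g'/p$ lifts $g$.
\end{proof}

\section{Perfect rings}
\label{Se:perfect}

This section treats perfect $\FF_p$-algebras. It is independent of
\S\ref{Se:deform}.

\subsection{Dieudonn\'e modules}
\label{Se:Dieud-mod}

Let $R$ be perfect, and write $\sigma$ for the Frobenius of $\sW(R)=W(R)$. For a
plain sheared display over $R$ the map $\phi_1$ is bijective. Putting $F=\phi_0$
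and $V=\phi_1^{-1}$ identifies these objects with \emph{Dieudonn\'e modules}. By
this we mean finite projective $W(R)$-modules $M$ with a $\sigma$-linear operator
$F$ and a $\sigma^{-1}$-linear operator $V$ such that $FV=VF=p$ and $M/VM$ is
projective over $R$. The operators on the dual $M^t$ are
\begin{equation}
\label{Eq:dualFV}
Ff=\sigma\circ f\circ V,\qquad Vf=\sigma^{-1}\circ f\circ F.
\end{equation}
Over an algebraically closed field $k$, the Fitting decomposition and Lang's
theorem give $M=M^0\oplus\one^r$ with $V$ nilpotent on $M^0/p$. Since
$T(M)(k)=M^{V=1}$, the group $\sFZ_k(M)$ is connected if and only if $V$ is
nilpotent on $M/p$.

In \S\S\ref{Se:Cartier}--\ref{Se:val}, let $\OOO$ be a complete valuation ring of
characteristic $p$ and rank $\le1$ with algebraically closed fraction field. Let
$\Fm$ be its maximal ideal, $k=\OOO/\Fm$, and $\Lambda=W(\OOO)$. The maximal ideal
of $\Lambda$ is the union of the ideals $\Fa=(p,[\varpi])$ for $\varpi\in\Fm$.
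They are stable under $\sigma$, and $\Lambda$ is $\Fa$-adically complete.

\begin{Lemma}
\label{Le:Fcomplete}
Let $F$ be a $\sigma$-linear endomorphism of a finite free $\Lambda$-module $L$
which is nilpotent on $L\otimes_\Lambda k$. Then $L=\lim L/F^nL$.
\end{Lemma}

\begin{proof}
We have $F^rL\subseteq\Fa L$ for some $r$ and $\varpi$, so
$F^{rn}L\subseteq\Fa^nL$. Hence $\bigcap F^nL=0$, and every series $\sum F^nx_n$
converges $\Fa$-adically, with $m$-th tail in $F^mL$.
\end{proof}

\subsection{Cartier theory}
\label{Se:Cartier}

We use the following facts from \cite[Chapters IV and V]{Zink:Cartier}. The
functor $H\mapsto N=\Hom(\hat W,H)$ from formal Lie groups over $\OOO$ to
$\Lambda$-modules with operators $F$ and $V$ is fully faithful. Here $F$ and $V$
act by composition with the endomorphisms $V$ and $F$ of $\hat W$, respectively.
The operator $V$ is injective, $N=\lim N/V^nN$, and $N/VN=\Lie H$. Over $k$, the
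module $N$ is finite free if $H$ is $p$-divisible. In view of Lemma
\ref{Le:Fcomplete} it is better to work with a dual of $N$.

\begin{Lemma}
\label{Le:Cartier}
There is a fully faithful contravariant functor $H\mapsto D(H)$ from formal Lie
groups over $\OOO$ to $\Lambda$-modules with operators $F$ and $V$ which has the
following properties, where $D=D(H)$ and $D_k=D(H_k)$.
\begin{enumerate}
\item
$F$ is injective on $D$, $D=\lim D/F^nD$, and $D/FD$ is finite free over $\OOO$.
\item
$(D/F^nD)\otimes_\Lambda W(k)=D_k/F^nD_k$.
\item
$D(H_M)=\lim M^t/F^nM^t$, naturally in the Dieudonn\'e module $M$.
\item
If $H_k$ is $p$-divisible, then $D_k$ is finite free over $W(k)$, and $F$ is
nilpotent on $D_k/p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider $\Lambda$-modules that are finite successive extensions of finite free
$\OOO$-modules. They have finite free resolutions of length one, which remain
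resolutions over $W(k)$. So on these modules the functor
$X^*=\Hom(X,\Lambda[1/p]/\Lambda)=\Ext^1(X,\Lambda)$ is an exact duality that
commutes with base change to $W(k)$.

This applies to $X_n=V^{-n}N/N$. Put $X=\bigcup X_n$ and $D=X^*=\lim X_n^*$, with
the operators \eqref{Eq:dualFV}. The map $V^n\colon X\to X$ is surjective with
kernel $X_n$. Hence $F^n\colon D\to D$ is injective with cokernel $X_n^*$, which
gives (1). We recover $X=\colim(D/F^nD)^*$ and $N=\lim(X_n,V)$ from $D$, so the
functor is fully faithful. The formation of $X_n$ commutes with base change to $k$
because this is true for $\Lie H$. This gives (2).

For $H=H_M$, send $x\in M$ to the homomorphism $\hat W\to H$ given by
$w\mapsto w\otimes x$. The relation $\phi_1=\id$ in $H$ says that
$w\otimes Vx=Fw\otimes x$ and $w\otimes Fx=Vw\otimes x$. So we obtain a linear map
$M\to N$ that commutes with $F$ and $V$. It is bijective modulo $V$ by
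\S\ref{Se:complexes}, hence modulo $V^n$. Thus $X_n^*=(V^{-n}M/M)^*=M^t/F^nM^t$,
which proves (3). In (4) the Cartier module $N_k$ of $H_k$ is a Dieudonn\'e module
with $V$ nilpotent modulo $p$, and the same computation gives $D_k=N_k^t$.
\end{proof}

\subsection{Valuation rings}
\label{Se:val}

Call $G\in\BT(\OOO)$ connected if $G_k$ is connected. Call a Dieudonn\'e module
$M$ over $\OOO$ connected if $\sFZ_\OOO(M)$ is connected, or equivalently if $F$
is nilpotent on $M^t\otimes_\Lambda k$.

\begin{Prop}
\label{Pr:connected}
The functor $\sFZ_\OOO$ is an equivalence between the connected objects.
\end{Prop}

\begin{proof}
A connected group $G$ equals $\hat G$ over every quotient of $\OOO$ with only one
prime ideal. Since $\OOO$ is complete, $G\mapsto\hat G$ is fully faithful on
connected groups, and so is $G\mapsto D(\hat G)$. For connected $M$ we have
$D(H_M)=M^t$ by Lemmas \ref{Le:Fcomplete} and \ref{Le:Cartier}. This proves full
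faithfulness. It remains to show that $D=D(\hat G)$ is finite free over $\Lambda$
for connected $G$. For then the dual of $D$ is a connected Dieudonn\'e module $M$
with $D(H_M)=D$, so that $\sFZ_\OOO(M)\cong G$.

Choose $r$ with $F^rD_k\subseteq pD_k$. The image of $F^rD$ in the $\OOO$-module
$D/(pD+F^{r+1}D)$ is finitely generated, and it maps to zero modulo $\Fm$. Hence
$F^rD\subseteq\Fa D+F^{r+1}D$ for some $\Fa=(p,[\varpi])$. Iterating this and
using that $D$ is $F$-adically complete, we get $F^rD\subseteq\Fa D$. So $D/\Fa D$
is finitely generated, and $D\otimes_\Lambda k=D_k/p$.

Lift a basis of $D_k/p$ to get a map $\pi\colon L\to D$ from a finite free module.
It identifies $L\otimes_\Lambda W(k)$ with $D_k$, and it is surjective modulo
$\Fa$. Each $D/F^nD$ is $\Fa$-adically separated, being a successive extension of
finite free $\OOO$-modules. Hence $D$ is $\Fa$-adically separated, and $\pi$ is
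surjective because $L$ is complete.

The kernel $L'$ of $L\to D/FD$ is free of the same rank as $L$, and
$L'\otimes_\Lambda W(k)=FD_k$. Lift $F\colon D\to FD$ to a $\sigma$-linear map
$\tilde F\colon L\to L'$. It is bijective over $W(k)$, hence bijective. Since $F$
is injective on $D$, it follows that $\ker\pi\subseteq\tilde F(\ker\pi)$. Thus
$\ker\pi\subseteq\bigcap\tilde F^nL$, which is zero by Lemma \ref{Le:Fcomplete}.
\end{proof}

\begin{Prop}
\label{Pr:valuation}
The functor $\sFZ_\OOO$ is an equivalence from Dieudonn\'e modules to $\BT(\OOO)$.
\end{Prop}

\begin{proof}
Every extension of $p$-divisible groups over $\OOO$ with quotient
$(\QQ_p/\ZZ_p)^r$ splits. Indeed, the $\OOO$-points of a Tate module are its
points over the fraction field, which is algebraically closed. In particular every
$G$ is the sum of a connected group and copies of $\QQ_p/\ZZ_p$. Essential
surjectivity follows from Proposition \ref{Pr:connected} and \eqref{Eq:units}.

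For a Dieudonn\'e module $M$ we have $\Hom(M,\one)=(M^t)^{F=1}$. The operator
$1-F$ is bijective on $W(\Fm)M^t$. Indeed, this group is $p$-adically complete and
$p$-torsion free, and modulo $p$ it is a finite sum of copies of $\Fm$, on which
$\sum F^n$ converges pointwise. Hence
\begin{equation}
\label{Eq:etale-quot}
\Hom(M,\one)=\Hom(M_k,\one).
\end{equation}
So the projection $M_k=M_k^0\oplus\one^r\to\one^r$ lifts, and we get an exact
sequence $0\to M^0\to M\to\one^r\to0$ with $M^0$ connected. By \eqref{Eq:Hom} and
\eqref{Eq:units}, $\sFZ_\OOO$ is bijective on morphisms with source $\one$. The
sequence splits after applying $\sFZ_\OOO$, so it splits.

It remains to consider morphisms with connected source. If the target is
connected, Proposition \ref{Pr:connected} applies. If the target is $\one$, there
are no nonzero morphisms by \eqref{Eq:etale-quot}, and there are none from a
connected group to $\QQ_p/\ZZ_p$ either.
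\end{proof}

\subsection{Conclusions}

A homomorphism $R\to R'$ is an arc cover if every map from $R$ to a valuation ring
of rank $\le1$ extends to $R'$ after an extension of such valuation rings
\cite{BM}. On perfect $\FF_p$-algebras $R$, finite projective modules over $R$ and
over $W(R)$ satisfy descent for arc covers; see \cite{Ito}, in particular
Corollary 4.2.

\begin{Thm}
\label{Th:perfect}
For every perfect $\FF_p$-algebra $R$, the functor $\sFZ_R$ is an equivalence from
Dieudonn\'e modules to $\BT(R)$.
\end{Thm}

\begin{proof}
On both sides an object is given by finite projective modules over $R$ or $W(R)$
with structure maps, subject to identities and to exactness conditions that can be
tested on points. So both sides are arc stacks. Every perfect ring has an arc
cover by a product $\prod\OOO_i$ of rings as in Proposition \ref{Pr:valuation},
with one factor for each equivalence class of maps to a valuation ring of rank
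$\le1$. A morphism of stacks is an equivalence if it is one on a class of objects
by which every object can be covered. So we may assume that $R=\prod\OOO_i$.

Then $R$ and $W(R)=\prod W(\OOO_i)$ are products of local rings. Over such a ring,
finite projective modules are the same as families of finite free modules of
bounded rank. Hence the objects on both sides are families of bounded height over
the $\OOO_i$. As $\sFZ$ preserves the height, Proposition \ref{Pr:valuation} gives
the result.
\end{proof}

\section{The equivalence and its inverse}
\label{Se:equiv}

We now combine the two preceding sections.

\subsection{Semiperfect rings}

\begin{Thm}
\label{Th:semiperf}
For semiperfect $R$, the functor $\sFZ_R$ is an equivalence from plain sheared
displays to $\BT(R)$.
\end{Thm}

\begin{proof}
Let $G\in\BT(R)$ and $S=R/p$. Lifting $G_S$ step by step along the Frobenius tower
gives a $p$-divisible group $G'$ over $S^\flat$. By Propositions \ref{Pr:etale}
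and \ref{Pr:Frob},
\[
\XXX_G(R)\simeq\XXX_G(S)=\XXX_{G'}(S)\simeq\XXX_{G'}(S^\flat).
\]
The last groupoid is equivalent to a point by Theorem \ref{Th:perfect}. So
$\sFZ_R$ is essentially surjective and bijective on isomorphisms. A morphism
$f\colon M'\to M$ is encoded by the automorphism
$\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ of $M\oplus M'$, and
likewise for $p$-divisible groups. Since $\sFZ_R$ is additive, it is fully
faithful.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{Th:A}]
Morphisms of plain sheared displays form fpqc sheaves, and $\BT$ is an fpqc stack.
Every ring becomes semiperfect after adjoining $p^\infty$-th roots. So by Theorem
\ref{Th:semiperf}, the functor $\sFZ$ is fully faithful on plain objects over
every ring, and it is locally essentially surjective. It therefore identifies
$\BT$ with the associated stack, both for the $p^\infty$-root topology and for the
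fpqc topology. Thus $\sFZ_R\colon\sDisp(R)\to\BT(R)$ is an equivalence for all
$R$, and all sheared displays over semiperfect rings are plain. The assertions on
$T_pG$ and $\hat G$ follow from Theorem \ref{Th:exist} by descent.

Let $G=\sFZ_R(M)$. Full faithfulness, \eqref{Eq:Hom} and \eqref{Eq:units} give
\[
T(M^t)=\underline{\Hom}(M,\one^t)=\underline{\Hom}(G,\mu_{p^\infty})=T_p(G^\vee).
\]
So $\sFZ_R$ commutes with duality.

We know that $\sFZ_R$ is exact. Conversely, let $M'\to M\to M''$ be a sequence
whose image is short exact. It is a complex by faithfulness, and we may assume
that $R$ is semiperfect. The Lie algebras of the three groups, and those of their
duals, form short exact sequences. By Theorem \ref{Th:exist} and Lemma
\ref{Le:HT}, the given sequence is short exact on $\Lie$ and on $\Fil$, hence on
the modules $M_0/IM_0$. As $I$ lies in the Jacobson radical, it is split exact on
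the modules $M_0$. It is then short exact on $\tilde M_0$ and on
$\tilde M_1=\ker(\tilde M_0\to\Lie M)$.
\end{proof}

\subsection{Uniqueness of the inverse}
\label{Se:unique}

\begin{proof}[Proof of Theorem \ref{Th:B}]
The group $\sFZ(M)$ is infinitesimal if and only if $M^\wedge$ is $V$-nilpotent.
Indeed, both conditions can be tested on geometric points, where
\S\ref{Se:Dieud-mod} applies. In that case $\sFZ(M)=\FZ(M^\wedge)$ by Theorem
\ref{Th:A}. So an additive functor $D'\colon\BT\to\sDisp$ that commutes with base
change has the required property if and only if $\Theta=\sFZ\circ D'$ admits a
natural isomorphism $\eta_G\colon\Theta(G)\cong G$ for infinitesimal $G$. This
holds for a quasi-inverse of $\sFZ$. For uniqueness we show that $\eta$ always
extends to an isomorphism $\Theta\cong\id$.

For any $G$, the rule $f\mapsto\eta_{\mu_{p^\infty}}\circ\Theta(f)$ defines a
homomorphism
\[
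T_p(G^\vee)=\underline{\Hom}(G,\mu_{p^\infty})\to
\underline{\Hom}(\Theta(G),\mu_{p^\infty})=T_p(\Theta(G)^\vee).
\]
Its dual is a natural homomorphism $\eta_G\colon\Theta(G)\to G$, which is the
given one for infinitesimal $G$. Whether $\eta_G$ is an isomorphism can be tested
over algebraically closed fields, so only the case $G=\QQ_p/\ZZ_p$ remains. Let
$G'$ be the $p$-divisible group of an elliptic curve over $\bar\FF_p[[t]]$ with
supersingular special fibre and ordinary generic fibre. Then $\eta_{G'}$ is an
isomorphism on the special fibre, hence an isomorphism. The geometric generic
fibre of $G'$ has $\QQ_p/\ZZ_p$ as a direct summand. So $\eta_{\QQ_p/\ZZ_p}$ is an
isomorphism over some field, hence over $\FF_p$.
\end{proof}

\end{document}
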